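\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\B{\mathcal{B}}
\def\E{\mathcal{E}}
\def\K{\mathcal{K}}
\def\L{\mathcal{L}}
\def\R{\mathcal{R}}
\def\W{\mathcal{W}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[The extended D-Toda hierarchy: a short proof]
{A short proof of the Lax formulation of the extended D-Toda hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng and Milanov introduced the extended D-Toda hierarchy, a system of Lax equations attached to the orbifold line $\PP^1_{n-2,2,2}$. They proved that its flows exist, that they commute, and that every solution of their Hirota bilinear equations yields a solution of the hierarchy. We give a short self-contained proof of these three statements. It rests on a Mittag-Leffler lemma for differential-difference operators. All flows, including the logarithmic ones, are constructed by a single argument, without dressing operators.
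\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
By \cite{MST}, the Gromov--Witten potential of a Fano orbifold line is a tau-function of a Kac--Wakimoto hierarchy once one sequence of times is frozen. In type $A$ the missing flows are the logarithmic flows of the extended bigraded Toda hierarchy \cite{CDZ,C,MT,CvL}. In type $D$, Cheng and Milanov found the complete bilinear equations in \cite{CM2} and the Lax equations in \cite{CM1}. Following Shiota \cite{Shi}, they wrote the Lax equations modulo a left ideal. This method has since been applied to other hierarchies \cite{CWCC,CCW}, and Lax equations for genus zero Hurwitz spaces were recently obtained in \cite{CLS}. For the theorems of \cite{CM1} we know of no proof besides the original one.

That proof constructs three families of flows separately. It uses a ring of rational difference operators, residue formulas for four projections, three ring extensions containing dressing operators, and an inductive proof of a bilinear identity. Commutativity is then checked in six cases, and the Lax equations are extracted from the bilinear equations family by family.

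We replace these steps by one observation. The four projections of an operator behave like the expansions of a rational function of $p$ at $p=\infty,0,1,-1$. A quadruple of series agrees with the expansions of an operator up to small terms exactly when one sum of residues vanishes (Lemma \ref{le:ML}). Existence and commutativity of the flows then come down to counting orders of poles, and so does the passage from the bilinear equations to the Lax equations.

Several ingredients are borrowed. The definitions, the operator \eqref{sL} with its symmetry, and the relation \eqref{syz} come from \cite{CM1}, and \eqref{B} is the formula used there for the logarithmic flows. The same symmetry defines the B-Toda, or large BKP, hierarchy \cite{KZ,GWRC}. Isotropic subspaces are the usual language for hierarchies of BKP type \cite{Shi}. Deducing commutativity from a splitting is classical \cite{DS}, and so is deriving linear equations from a uniqueness lemma for wave functions \cite{Kr,SW}. Our treatment of logarithms is suggested by the complex powers of \cite{KhZ,G}. None of the proofs below uses a result from these papers.

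\subsection{Lax operators}
Fix $n\geq4$ and put $N=n-2$. Throughout, $\{a,b\}=\{2,3\}$ and $\sigma_a=(-1)^a$. Let $\Xi=\{a_1,\dots,a_{N-2},\alpha,q_2,q_3,c_2,c_3\}$ and
\[
\R=\R_0[\![\epsilon]\!],\qquad \R_0=\CC[\pa_x^j(\xi)\ (\xi\in\Xi,\ j\geq0),\ e^{\pm\alpha}],\qquad u[m]=e^{m\epsilon\pa_x}(u).
\]
A \emph{derivation} $\delta$ of $\R$ is always assumed to be $\CC[\![\epsilon]\!]$-linear, to commute with $\pa_x$, and to satisfy $\delta e^\alpha=e^\alpha\delta\alpha$. It is determined by its values on $\Xi$, which are arbitrary.

Let $\Lambda$ be an invertible symbol with $\Lambda u=u[1]\Lambda$, and put $D=\Lambda-\Lambda^{-1}$. A \emph{difference operator} is a Laurent polynomial in $\Lambda$. Given commuting derivations $\pa_2,\pa_3$, we form the rings $\E=\R[\Lambda^{\pm1},\pa_2,\pa_3]$ and
\begin{align*}
V_\pm=\R(\!(\Lambda^{\mp1})\!)\ &\subset\ \E_{(\pm)}=\R[\pa_2,\pa_3](\!(\Lambda^{\mp1})\!),\\
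V_a=\R(\!(\pa_a^{-1})\!)\ &\subset\ \E_{(a)}=\R[\Lambda^{\pm1},\pa_b](\!(\pa_a^{-1})\!).
\end{align*}
Put $V=V_+\times V_-\times V_2\times V_3$, and let $\nu$ run over $\{+,-,2,3\}$. A hat on a ring means that $\R$ is replaced by $\R[\pa_x]$, where the symbol $\pa_x$ commutes with $\Lambda,\pa_2,\pa_3$. Coefficients are written on the left, and $v_{>0}$, $v_{[0]}$, etc.\ denote truncations by the exponent of $\Lambda$ or $\pa_a$. The operations $v[m]$, $\delta v$ and $\pa_a(v)$ are performed on the coefficients, whereas $\pa_av$ is a product.

Let $\#$ be the anti-involution that fixes $\R$, inverts $\Lambda$, and changes the signs of $\pa_x,\pa_2,\pa_3$. It induces an anti-involution $*$ of $\hat V$:
\[
(v^*)_\pm=D^{-1}v_\mp^\#D,\qquad (v^*)_a=\pa_a^{-1}v_a^\#\pa_a .
\]
Here $D^{-1}$ is $\sum_{m\geq0}\Lambda^{-2m-1}$ in $V_+$ and $-\sum_{m\geq0}\Lambda^{2m+1}$ in $V_-$.

Put $a_{N-1}=e^{N\alpha}/N$ and $\sa=\sum_{i=1}^{N-1}a_i\Lambda^i$. Let $q_1\in\R$ be the solution of $q_1+q_1[1]=-2q_2q_3$. The Lax operators are
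\begin{gather*}
\L=\L_0+\tfrac12(\pa_2^2+\pa_3^2),\qquad
\L_0=(\sa-\sa^\#)D+\tfrac14(c_2-c_3)(\Lambda+\Lambda^{-1})+\tfrac12(c_2+c_3),\\
H_1=\pa_2\pa_3+q_1,\qquad H_a=(\Lambda-\sigma_a)\pa_a-q_a(\Lambda+\sigma_a).
\end{gather*}
We write $\E H$, $\hat\E H$, etc.\ for the left ideals generated by $H_1,H_2,H_3$.

\begin{proposition}\label{prop:proj}
There is exactly one pair of commuting derivations $\pa_2,\pa_3$ for which $\E_{(\nu)}=V_\nu\oplus\E_{(\nu)}H$ for all $\nu$ and $H_2\L,H_3\L\in\E H$.
\end{proposition}

We fix this pair. The projections $\pi_\nu$ onto the first summands extend to the hatted rings, and together they give a map $\pi:\hat\E\to\hat V$. Put $\lambda=\pi(\L)$.

\subsection{Roots and logarithms}\label{sec:roots}
Let $\beta\in\R$ be the solution of $\beta+\beta[1]+\dots+\beta[N-1]=N\alpha$. There are unique series $L_+=e^\beta\Lambda+\cdots\in V_+$ and $L_a=\pa_a+\cdots\in V_a$ with $L_+^N=N\lambda_+$ and $L_a^2=2\lambda_a$ (Lemma \ref{le:roots}). For $\nu=+,2,3$ and $m\geq0$ put
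\[
g_+=L_+\Lambda^{-1},\qquad g_a=(\pa_a+q_a)^{-1}(\pa_a-q_a),\qquad g_\nu(m)=g_\nu\, g_\nu[1]\cdots g_\nu[m-1].
\]
In \cite{CM1} the logarithms are defined as $S_\nu\,\epsilon\pa_x\,S_\nu^{-1}$, where the dressing operator $S_\nu$ is a solution of $S_\nu=g_\nu S_\nu[1]$ over an extension of $\R$. We define them directly by
\begin{equation}\label{Theta}
\Theta_\nu=\epsilon\pa_x+\frac{d}{dm}\Big|_{m=0}g_\nu(m)\ \in\ \epsilon\pa_x+V_\nu .
\end{equation}
Lemma \ref{le:log} shows that this makes sense and that the two definitions agree.

\subsection{Lax equations}
The flows are indexed by pairs $(i,k)$ with $0\leq i\leq3$ and $k\geq1$, where $k$ is odd if $i=2,3$. Put $h_k=\frac1N(1+\frac12+\dots+\frac1k)$ and define $A_{i,k}\in\hat V$ by
\begin{gather*}
A_{1,k}=(L_+^k,\ \cdot\ ,0,0),\qquad A_{2,k}=(0,0,L_2^k,0),\qquad A_{3,k}=(0,0,0,L_3^k),\\
A_{0,k}=\tfrac1{k!}\big(\lambda_+^k(\Theta_+-h_k),\ \cdot\ ,\lambda_2^k\Theta_2,\lambda_3^k\Theta_3\big),
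\end{gather*}
where the omitted component is $A_-=-D^{-1}A_+^\#D$. Put $B_{i,k}=\sB(A_{i,k})$, where $\sB:\hat V\to\hat\E$ is given by
\begin{equation}\label{B}
\sB(v)=\Big((v_+D^{-1})_{\geq0}+(v_-D^{-1})_{<0}\Big)D+\sum_a\Big((v_a)_{>0}+\tfrac12(v_a)_{[0]}(1+\sigma_a\Lambda^{-1})\Big).
\end{equation}
These are the operators of \cite[Section 1.4]{CM1}, where $L_+$ is called $L_1$. For $i=0,1$ the formulas are the same. For $i=a$ we have $B_{a,k}=(L_a^k)_{\geq0}$, because $(L_a^k)_{[0]}=0$ by Proposition \ref{prop:A}, c).

\begin{theorem}[{\cite[Theorem 4]{CM1}}]\label{thm:Lax}
a) For each $(i,k)$ there is exactly one derivation $\pa_{i,k}$ of $\R$ such that
\[
\pa_{i,k}(P)-[B_{i,k},P]\in\hat\E H\qquad\text{for }P=\L,H_2,H_3 .
\]

b) The derivations $\pa_{i,k}$ commute with each other and with $\pa_2,\pa_3$.
\end{theorem}

These derivations form the \emph{extended D-Toda hierarchy}. The hat is needed only for $i=0$, where $B_{i,k}$ contains $\pa_x$, and it is implicit in the statement in \cite{CM1}. Indeed, $\hat\E=\bigoplus_j\pa_x^j\E$, so $\E\cap\hat\E H=\E H$.

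\subsection{Hirota bilinear equations}
Let $\bt=(t_{i,k})$ and $\B=\mathcal O(\CC)[\![\epsilon]\!][\![\bt]\!]$, where $\mathcal O(\CC)$ is the ring of entire functions of $x$. Substituting elements of $\B$ for the variables in $\Xi$ gives a homomorphism $\phi:\R\to\B$. These elements form a \emph{solution} of the hierarchy if $\phi\,\pa_a=\pa_{t_{a,1}}\phi$ and $\phi\,\pa_{i,k}=\pa_{t_{i,k}}\phi$ for all $a$ and $(i,k)$.

Call $F\in\B[\epsilon^{-1}]$ \emph{admissible} if all its second derivatives with respect to $\epsilon\pa_x$ and the $\pa_{t_{i,k}}$ lie in $\B$. The logarithm of any invertible element of $\B$ is admissible; this is the case considered in \cite{CM1}. Every genus expansion $\sum_{g\geq0}\epsilon^{2g-2}F_g(x,\epsilon\bt)$ is admissible too (see Remark \ref{rem:class} for why this matters). Write $\tau=e^F$ and $f=F[1]-F$, and define $\psi=(\psi_+,\psi_-,\psi_2,\psi_3)$ by
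\[
\psi_\pm=\tau^{-1}\exp\Big(\mp\sum_{k\geq1}\frac{z^{-k}}k\pa_{t_{1,k}}\Big)\tau[\mp1],\qquad
\psi_a=\tau^{-1}\exp\Big(-2\sum_{k\ \rm odd}\frac{z^{-k}}k\pa_{t_{a,k}}\Big)\tau .
\]
These are power series in $z^{-1}$ over $\K=\B[\epsilon^{-1}][e^{\pm f}]$. Here $e^f$ is a symbol, differentiated by the chain rule and shifted by $e^f[1]=e^{f[1]-f}e^f$; note that $f[1]-f\in\B$. Replacing $z$ by $\Lambda,\Lambda^{-1},\pa_2,\pa_3$ in the four components gives the \emph{wave operator} $S=(S_+,S_-,S_2,S_3)$.

For quadruples $w,w'$ of series in $z$ with coefficients in $\K[\pa_x]$, put
\begin{gather*}
\Lambda w=w[1]\cdot(z,z^{-1},1,-1),\\
(w,w')=\operatorname{Res}_{z=0}\frac{dz}{z}\Big(z^{-1}w_+(w'_-)^\#+z^{-1}w_-(w'_+)^\#-\frac12\sum_a\sigma_a\,w_a(z)\,w'_a(-z)^\#\Big),
\end{gather*}
where $\#$ fixes $z$. Put $\mu=(z^N/N,\,z^N/N,\,z^2/2,\,z^2/2)$ and
\begin{gather*}
\zeta_{1,k}=(z^k,-z^k,0,0),\qquad\zeta_{2,k}=(0,0,z^k,0),\qquad\zeta_{3,k}=(0,0,0,z^k),\\
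\zeta_{0,k}=\tfrac1{k!}\,\mu^k\cdot(\epsilon\pa_x-h_k,\ \epsilon\pa_x+h_k,\ \epsilon\pa_x,\ \epsilon\pa_x).
\end{gather*}
The \emph{wave function} is $\Psi=\psi\exp(\sum t_{i,k}\zeta_{i,k})$. We call $\tau$ a \emph{tau-function} if
\begin{equation}\label{HBE}
\big(\Psi(\bt)\mu^k,\ \Lambda^m\Psi(\bt')\big)=0\qquad(k\geq0,\ m\in\ZZ).
\end{equation}
The two exponentials combine into a function of $\bt-\bt'$, and \eqref{HBE} is read as a power series in $\bt-\bt'$. The symbol $e^f$ cancels from it. These are the equations of \cite[Section 1.5]{CM1}: the series $\Psi_1^+,(\Psi_1^-)^\#,\Psi_2^+,\Psi_3^+$ of that paper are the components of $\Psi$, up to the factors $z^{\pm x/\epsilon-1/2}$ in the first two.

\begin{theorem}[{\cite[Theorem 5]{CM1}}]\label{thm:HBE}
Let $\tau=e^F$ be a tau-function with $F$ admissible. The formulas
\begin{gather*}
q_a=\pa_{t_{a,1}}\log\frac{\tau}{\tau[1]},\qquad c_a=2\,\pa_{t_{a,1}}^2\log\tau,\\
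\sa=\tfrac1N\big(S_+\Lambda^NS_+^{-1}D^{-1}\big)_{>0},\qquad \alpha=\tfrac1N\big(f[N-1]-f[-1]\big)
\end{gather*}
define a solution of the extended D-Toda hierarchy in $\B$.
\end{theorem}

The formula for $\sa$ is the formula of \cite{CM1} for $\L$. The solution is determined by $\L,q_2,q_3$, since these contain all the unknowns; the last formula only selects the branch of $\alpha=\frac1N\log(Na_{N-1})$. The factor $2$ in $c_a$ is missing from the statement in \cite{CM1} but is present in its Section 6.2. A converse to Theorem \ref{thm:HBE} is outlined in \cite{CM1}; we do not treat it.

\section{Projections}
In this section we give a criterion for constructing derivations, describe the kernel and the image of $\pi$, and prove Proposition \ref{prop:proj}.

\subsection{Auxiliary lemma}
The ring $U=V_+\times V_-$ does not depend on $\pa_2,\pa_3$. We regard a rational expression in $\Lambda$ as an element of $U$ through its two expansions, and we write $v_U=(v_+,v_-)$ for $v\in V$. In $U$ the equation $v^*=\pm v$ means $(Dv)^\#=\mp Dv$. The \emph{order} of a series in $V_+,V_-,V_a$ is its degree in $\Lambda,\Lambda^{-1},\pa_a$ respectively. Put
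\begin{gather}
r_a=\tfrac12(c_a-c_a[1]),\qquad s=q_1+q_2q_3=-q_1[1]-q_2q_3,\notag\\
Q_a\{u\}=(\Lambda-\sigma_a)^{-1}u\,(\Lambda+\sigma_a),\qquad Q_a=Q_a\{q_a\},\notag\\
\sL=\L_0+\tfrac12\sum_a\big(Q_a\{r_a\}+Q_a^2\big)\ \in U.\label{sL}
\end{gather}
Since $q_2q_3(\Lambda-\sigma_a)+s(\Lambda+\sigma_a)=-(\Lambda-\sigma_a)q_1$, we have
\begin{equation}\label{QQ}
Q_aQ_b+Q_a\{s\}=-q_1 .
\end{equation}
From $D=\sigma_a(\Lambda+\sigma_a)^\#(\Lambda-\sigma_a)$ we see that $DQ_a\{u\}$ is a self-adjoint difference operator. Hence $Q_a\{u\}^*=-Q_a\{u\}$. The part of $\L_0$ containing $c_a$ is $\frac14c_a(\Lambda+\sigma_a)^\#(\Lambda+\sigma_a)$, and
\[
(\Lambda-\sigma_a)c_a(\Lambda+\sigma_a)^\#+2r_a=\sigma_a(\Lambda c_a-c_a\Lambda^{-1}).
\]
Therefore
\[
K:=D\Big(\sL-\tfrac12\sum_aQ_a^2\Big)=D(\sa-\sa^\#)D+\tfrac14\sum_a(\Lambda+\sigma_a)^\#(\Lambda c_a-c_a\Lambda^{-1})(\Lambda+\sigma_a)
\]
is a skew-adjoint difference operator of degree $N+1$. In particular, $\sL^*=\sL$.

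\begin{lemma}\label{le:der}
a) Let $u_2,u_3\in\R$, and let $X\in U$ satisfy $X^*=-X$ and $\ord X_+\leq0$. Put
\[
E=[X,\sL]-\tfrac12\sum_a\big(Q_a\{u_a\}Q_a+Q_aQ_a\{u_a\}\big).
\]
If $DE$ is a difference operator, then there is a derivation $\delta$ with $\delta q_a=u_a$ and $\delta\sL=[X,\sL]$.

b) A derivation that kills $\sL_+$ is zero. In particular, if $\delta\sL=[X,\sL]$, $\delta'\sL=[X',\sL]$ and $\delta X'-\delta'X+[X',X]=0$, then $[\delta,\delta']=0$.

c) Let $\phi:\R\to\B$ be a substitution and $t$ one of the times. If $\phi\,\delta$ and $\pa_t\phi$ agree on $q_2,q_3$ and $\sL_+$, then they are equal.
\end{lemma}
\begin{proof}
Modulo $\epsilon$ the symbol $\Lambda$ becomes a commuting variable $p$, and $\sL$ becomes
\begin{equation}\label{symbol}
\sum_{i=1}^{N-1}a_i(p^i-p^{-i})(p-p^{-1})+\sum_a\frac{c_a}4\big(2+\sigma_a(p+p^{-1})\big)+\sum_a\frac{q_a^2}2\Big(\frac{p+\sigma_a}{p-\sigma_a}\Big)^2 .
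\end{equation}
The $N+3$ functions of $p$ that occur here are linearly independent, as one sees from their poles and their values at $\pm1$. The coefficients of $\Lambda,\dots,\Lambda^{N+1}$ in $K$ are obtained from $(a_1,\dots,a_{N-1},c_2,c_3)$ by a square matrix over $\CC[\![\epsilon\pa_x]\!]$. By the linear independence this matrix is invertible modulo $\epsilon$, hence invertible. Note also that $\delta a_{N-1}=e^{N\alpha}\delta\alpha$.

a) We have $E^*=E$ and $\ord E_+\leq N$. So $DE$, like $\delta K$, is skew-adjoint and is determined by its coefficients of $\Lambda,\dots,\Lambda^{N+1}$. We can therefore choose $\delta$ with $\delta K=DE$ and $\delta q_a=u_a$.

b) If such a derivation $\delta$ is not zero, divide it by a power of $\epsilon$ so that it is not zero modulo $\epsilon$. By \eqref{symbol}, the elements $\delta a_i$, $\delta c_a$ and $q_a\delta q_a$ vanish modulo $\epsilon$. As $\R_0$ is a domain, this is a contradiction. For the second claim, note that $[\delta,\delta']\sL=[\delta X'-\delta'X+[X',X],\sL]$.

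c) The two maps agree on $K$, hence on all $a_i$ and $c_a$, hence on $\Xi$.
\end{proof}

\subsection{The action of $\hat\E$ on $\hat V$}
In this subsection and the next, $\pa_2,\pa_3$ are any commuting derivations with
\begin{equation}\label{q}
\pa_2(q_3)=\pa_3(q_2)=q_1+q_2q_3=-q_1[1]-q_2q_3 .
\end{equation}
No other property of $\R$ is used, so the results will also apply over $\K$. Define $G,J_2,J_3\in V$ by
\begin{gather*}
G_\pm=\Lambda,\qquad G_a=\sigma_a(\pa_a-q_a)^{-1}(\pa_a+q_a),\\
J_2=(Q_2,\,Q_2,\,\pa_2,\,-\pa_3^{-1}q_1),\qquad J_3=(Q_3,\,Q_3,\,-\pa_2^{-1}q_1,\,\pa_3).
\end{gather*}

\begin{lemma}\label{le:action}
a) Left multiplication by coefficients and the formulas
\[
\Lambda\bullet v=v[1]G,\qquad\pa_a\bullet v=\pa_a(v)+vJ_a
\]
define an action of $\hat\E_{(\nu)}$ on $\hat V_\nu$. We have $\E_{(\nu)}=V_\nu\oplus\E_{(\nu)}H$, with or without hats, and $\pi(P)=P\bullet1$.

b) Let $\delta$ be a derivation commuting with $\pa_2,\pa_3$, and let $X\in\hat V$ satisfy $H_a\bullet X=-\pi(\delta H_a)$ for $a=2,3$. Then
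\begin{equation}\label{var}
\pi(\delta P)+P\bullet X=\delta(\pi P)+\pi(P)X\qquad(P\in\hat\E).
\end{equation}
\end{lemma}
\begin{proof}
a) The three operators commute provided that
\begin{equation}\label{flat}
\pa_a(J_b)+J_bJ_a=-q_1,\qquad \pa_b(G)=J_b[1]G-GJ_b .
\end{equation}
The first identity is \eqref{QQ} in $U$ and is immediate in $V_2,V_3$. The second is immediate in $U$ and $V_b$. In $V_a$ it reads $(\pa_b+\pa_a^{-1}q_1[1])G_a=G_a(\pa_b+\pa_a^{-1}q_1)$. This follows from the two Moutard-type identities
\[
(\pa_b-q_a\pa_a^{-1}q_b)(\pa_a\pm q_a)=(\pa_a\pm q_a)\big(\pa_b+\pa_a^{-1}(\pm s-q_2q_3)\big),
\]
which one checks by expanding with $q_b\pa_a=\pa_aq_b-s$.

Thus $\hat\E$ acts. The operators $\pa_2,\pa_3$ do not raise the order in $\hat V_\pm$, and $\Lambda^{\pm1},\pa_b$ do not raise it in $\hat V_a$. So the action extends to $\hat\E_{(\nu)}$, and the subring $\hat V_\nu$ acts by left multiplication.

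We have $H_a=(\Lambda-\sigma_a)(\pa_a-Q_a)$ in $\E_{(\pm)}$, while $H_a=(\pa_a-q_a)(\Lambda-G_a)$ and $H_1=\pa_a(\pa_b+\pa_a^{-1}q_1)$ in $\E_{(a)}$. Division by the right factors gives $\E_{(\nu)}=V_\nu+\E_{(\nu)}H$. These factors kill $1\in V_\nu$. So does the remaining $H_i$, because
\begin{equation}\label{syz}
\pa_bH_a+q_aH_b=(\Lambda-\sigma_a)H_1\qquad(a=2,3).
\end{equation}
Hence $P\mapsto P\bullet1$ vanishes on the ideal and is the identity on $V_\nu$. The same applies with hats.

b) Subtracting the two identities \eqref{syz} shows that $H_2,H_3$ already generate the ideal. Check \eqref{var} in one component, for all $P\in\hat\E_{(\nu)}$. It is trivial for $P\in\hat V_\nu$, and both sides vanish for $P=RH_a$.
\end{proof}

Call $A\in\hat V$ \emph{horizontal} if it satisfies the following equivalent conditions:
\begin{itemize}
\item[(i)] $H_2\bullet A=H_3\bullet A=0$;
\item[(ii)] $P\bullet A=\pi(P)A$ for all $P\in\hat\E$;
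\item[(iii)] $A[1]G=GA$, and $\pa_a(A)=[J_a,A]$ for $a=2,3$.
\end{itemize}
Indeed, (i) gives (ii) by \eqref{var} with $\delta=0$, and (iii) is a special case of (ii). Condition (iii) says that right multiplication by $A$ commutes with the action, which gives (i).

\subsection{The residue theorem}
Put $M=\pi(\hat\E)$. Call $v\in\hat V$ \emph{small} if $\ord v_\pm\leq0$ and $\ord v_a<0$ for $a=2,3$. Small elements are closed under sums, products, derivations and $*$, and they are killed by $\sB$. They are also killed by
\[
\rho(v)=(v_+D^{-1})_{[0]}-(v_-D^{-1})_{[0]}-\tfrac12\sum_a\sigma_a(v_a)_{[0]} .
\]
This left $\R[\pa_x]$-linear map plays the role of the sum of the residues of $v\,dp/(1-p^2)$.

\begin{lemma}\label{le:ML}
a) If $\pi_2(P)$ and $\pi_3(P)$ have order $\leq0$, then $P$ is congruent to a difference operator modulo $\hat\E H$. If $\pi(P)$ is small, then $P\in\hat\E H$.

b) $\rho(M)=0$.

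c) For every $v\in\hat V$, the element $\pi\sB(v)-v+(0,\rho(v)\Lambda^{-1},0,0)$ is small.

d) We have $\rho(v^*)=\rho(v)^\#$ for all $v\in\hat V$, and $\rho(uv^*)=0$ for all $u,v\in M$.
\end{lemma}
\begin{proof}
Modulo $\hat\E H$, both $\pa_2\pa_3$ and $(\Lambda-\sigma_a)\pa_a$ reduce to difference operators. By induction on the degree in $\pa_2,\pa_3$, every $P$ is therefore congruent to a combination of the $\Lambda^m$ ($m\in\ZZ$) and the $\pa_a^j$ ($j\geq1$). For these monomials,
\begin{equation}\label{orders}
\begin{gathered}
\pi_\pm(\Lambda^m)=\Lambda^m,\qquad \ord\big(\pi_a(\Lambda^m)-\sigma_a^m\big)<0,\\
\pi_a(\pa_a^j)=\pa_a^j,\qquad\ord\pi_\pm(\pa_a^j)\leq0,\qquad\ord\pi_b(\pa_a^j)<0 .
\end{gathered}
\end{equation}

a) The first hypothesis excludes all $\pa_a^j$. If $\pi(P)$ is small, the components $\pm$ also exclude $\Lambda^m$ for $m\neq0$, and then the component $2$ excludes $\Lambda^0$.

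b) All terms of $\rho(\pi\pa_a^j)$ vanish. In $\rho(\pi\Lambda^m)$ the first two terms add up to $1$ for odd $m$ and to $0$ for even $m$. The remaining ones give $-\frac12(1-(-1)^m)$.

c) In the components $2,3$ this follows from \eqref{orders}, because $D$ vanishes at $\Lambda=\pm1$. Let $\Delta$ be the two-sided series $v_+D^{-1}-v_-D^{-1}$. The first summand of \eqref{B} equals $v_+-\Delta_{<0}D$, and it also equals $v_-+\Delta_{\geq0}D$. So the only term of $\pi\sB(v)-v$ that can violate smallness is the $\Lambda^{-1}$-term of the component $-$. Its coefficient is $-\Delta_{[0]}+\frac12\sum_a\sigma_a(v_a)_{[0]}=-\rho(v)$.

d) The first claim follows from
\begin{equation}\label{adj}
(v^*)_\pm D^{-1}=-(v_\mp D^{-1})^\#,\qquad (v^*)_a\pa_a^{-1}=-(v_a\pa_a^{-1})^\#
\end{equation}
by taking the coefficients of $\Lambda^0$ and $\pa_a^{-1}$. Thus $\langle u,v\rangle=\rho(uv^*)$ satisfies $\langle u,v\rangle^\#=\langle v,u\rangle$. For a function $q$ we have $(\pa_a^{-1}q)^*=-\pa_a^{-1}q$. Since $G_a=\sigma_a(1-\pa_a^{-1}q_a)^{-1}(1+\pa_a^{-1}q_a)$, we get $G^*=G^{-1}$ and $J_a^*=-J_a$. Hence
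\[
\langle\Lambda\bullet u,\Lambda\bullet v\rangle=\langle u,v\rangle[1],\qquad
\langle\pa_a\bullet u,v\rangle+\langle u,\pa_a\bullet v\rangle=\pa_a(\langle u,v\rangle).
\]
So the elements $u$ with $\langle u,M\rangle=0$ form an $\hat\E$-submodule. It contains $1$ by b), hence it contains $M$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:proj}}
We first show that, for commuting $\pa_2,\pa_3$, the conditions of the proposition are equivalent to
\begin{equation}\label{system}
\pa_a(q_b)=s,\qquad\pa_a(q_a)=r_a,\qquad\pa_a(\sL_+)=[Q_a,\sL_+]\qquad(a=2,3).
\end{equation}
Modulo $\E_{(+)}H$ we have $H_1\equiv\pa_a(Q_b)+Q_bQ_a+q_1=Q_b\{\pa_a(q_b)-s\}$. Together with Lemma \ref{le:action}, this shows that the sums are direct if and only if the first equation holds. Assume that it does.

Next, $H_a\L\equiv\frac12[H_a,\pa_2^2+\pa_3^2]+H_a\L_0$ modulo $\E H$. The right side has degree at most $1$ in $\pa_2,\pa_3$. Up to difference operators we may replace $\Lambda^m\pa_2$ by $\pa_2$ and $\Lambda^m\pa_3$ by $(-1)^m\pa_3$. Since $\L_0|_{\Lambda=\sigma_a}=c_a$, this gives
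\[
H_a\L\equiv2\sigma_a\big(\pa_a(q_a)-r_a\big)\pa_a+C_a \pmod{\E H}
\]
for some difference operator $C_a$. Applying $\pi_a$, we see that $H_a\L\in\E H$ forces the second equation. When the second equation holds for $a=2,3$, we have
\begin{equation}\label{decomp}
\L=\sL+\tfrac12\sum_a(\pa_a+Q_a)(\pa_a-Q_a)\quad\text{in }\E_{(\pm)},\qquad\text{so }\lambda_U=\sL .
\end{equation}
Then $C_a=H_a\bullet\sL_+=(\Lambda-\sigma_a)\big(\pa_a(\sL_+)-[Q_a,\sL_+]\big)$, which vanishes exactly when the third equation holds. This proves the equivalence.

By Lemma \ref{le:der}, b), the system \eqref{system} has at most one solution. To construct $\pa_a$, apply Lemma \ref{le:der}, a) with $X=Q_a$, $u_a=r_a$ and $u_b=s$. By \eqref{QQ} we have $[Q_a,Q_b]=Q_b\{s\}-Q_a\{s\}$, so
\begin{align*}
E={}&Q_a\L_0-(\L_0-c_a)Q_a-(c_a+Q_a\{r_a\})Q_a\\
&+\tfrac12[Q_a,Q_b\{r_b\}]-\tfrac12\big(Q_a\{s\}Q_b+Q_bQ_a\{s\}\big).
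\end{align*}
In each product the denominator of the second factor cancels. For the second line this is because $\sigma_b=-\sigma_a$. For the first line, $\L_0-c_a$ is divisible on the right by $\Lambda-\sigma_a$, and
\[
c_a+Q_a\{r_a\}=\tfrac12(\Lambda-\sigma_a)^{-1}(c_a+c_a[1])(\Lambda-\sigma_a).
\]
Only a leftmost factor $(\Lambda\pm1)^{-1}$ can remain, so $DE$ is a difference operator. Thus $\pa_2$ and $\pa_3$ exist. They commute by \eqref{QQ} and Lemma \ref{le:der}, b). \qed

\section{Existence of the derivations}
We first establish the properties that all the $A_{i,k}$ have in common. Part a) of Theorem \ref{thm:Lax} then follows from these properties alone.

\subsection{The roots}
By Proposition \ref{prop:proj} the element $\lambda$ is horizontal. By \eqref{orders} we have $\lambda_a=\frac12\pa_a^2+c_a+O(\pa_a^{-1})$.

\begin{lemma}\label{le:roots}
a) $\lambda^*=\lambda$.

b) The roots $L_\nu$ ($\nu=+,2,3$) exist and are unique. A derivation of the ring $V_\nu$ that kills $\lambda_\nu$ also kills $L_\nu$.

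c) We have $g_\nu L_\nu[1]=L_\nu g_\nu$ and $L_a^*=-L_a$.
\end{lemma}
\begin{proof}
a) The element $Z=\lambda-\lambda^*$ is small, and $Z_U=0$. Since $\pi(P)\lambda=\pi(P\L)$, parts b) and d) of Lemma \ref{le:ML} give $\rho(\pi(P)Z)=0$ for all $P$. For $P=\pa_a^j$ with $j\geq1$ this says that $(\pa_a^jZ_a)_{[0]}=0$. Hence $Z_a=0$.

b) The leading term of $N\lambda_+$ is $(e^\beta\Lambda)^N$. If $L,L'$ both have leading term $e^\beta\Lambda$, the map $Y\mapsto\sum_{j=0}^{N-1}L^jY(L')^{N-1-j}$ acts on leading coefficients by an operator congruent to $Ne^{(N-1)\alpha}$ modulo $\epsilon$. This operator is invertible. So the root can be built term by term and is unique. Taking for $Y$ the derivative of $L_+$ gives the last claim. In $V_a$ the corresponding operator is multiplication by $2$.

c) For $\nu=+$ this is trivial. For $\nu=a$, both $g_aL_a[1]g_a^{-1}$ and $-L_a^*$ are square roots of $2\lambda_a$ with leading term $\pa_a$.
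\end{proof}

\subsection{The logarithms}
Fix $\nu\in\{+,2,3\}$ and drop it from $g_\nu$ and $\Theta_\nu$. Put $\gamma=\alpha$ if $\nu=+$, and $\gamma=0$ otherwise. Call a sequence of series $v(m)$, $m=0,1,2,\dots$, \emph{polynomial} if each coefficient of its expansion in $\epsilon$ and in $\Lambda^{-1}$ (or $\pa_a^{-1}$) is a polynomial in $m$.

For $X\in V_\nu$ the sequence $X[m]$ is polynomial, with derivative $\epsilon\pa_x(X)$ at $m=0$. The sequence $e^{-m\gamma}Xe^{m\gamma}$ is polynomial too, since $\gamma[j]=\gamma+O(\epsilon)$. It follows that the sequences $e^{m\gamma}v(m)$ with $v$ polynomial are stable under shifts, derivations, and multiplication on either side by polynomial sequences. A polynomial is determined by its values at $m=0,1,2,\dots$, so identities between such sequences may be differentiated at $m=0$.

\begin{lemma}\label{le:log}
a) The sequence $e^{-m\gamma}g(m)$ is polynomial, so that \eqref{Theta} makes sense.

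b) Let $\delta$ be a derivation commuting with $\pa_2,\pa_3$, and let $X\in V_\nu$. If $\delta g=Xg-gX[1]$, then $\delta\Theta=[X,\Theta]$.

c) We have $g\,\Theta[1]=\Theta g$ and $[L_\nu,\Theta]=0$. If $\nu=2,3$, then $\Theta^*=-\Theta$.

d) Let $S=e^\chi S'$ be an invertible solution of $S=gS[1]$ over an $\R$-algebra, where $\epsilon\pa_x(\chi)=-\alpha+O(\epsilon)$ if $\nu=+$, and $\chi=0$ otherwise. Suppose that $\chi$ and the coefficients of $S'$ are Laurent series in $\epsilon$ whose shifts are given by $\epsilon$-adically convergent Taylor series. Then $\Theta=S\,\epsilon\pa_x\,S^{-1}$.
\end{lemma}
\begin{proof}
a) The sequence $v(m)=e^{-m\gamma}g(m)$ satisfies $v(0)=1$ and $v(m+1)=e^{-\gamma}v(m)\,g[m]$. Give weight $1$ to $\epsilon$, $\Lambda^{-1}$ and $\pa_a^{-1}$. The part of $g[m]$ of weight $0$ is $e^\gamma$, and conjugation by $e^\gamma$ changes a term only by terms of higher weight. So the part of weight $j$ of $v(m+1)-v(m)$ involves only parts of $v(m)$ of weight $<j$, together with the polynomial sequence $g[m]$. The claim follows by induction on $j$.

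b) Telescoping gives $\delta g(m)=Xg(m)-g(m)X[m]$. Differentiate at $m=0$.

c) For the first identity, differentiate $g\cdot g(m)[1]=g(m)\,g[m]$. The second is b) with $\delta=0$ and $X=L_\nu$. For the third, $G^*=G^{-1}$ gives $g(m)g(m)^*=1$; differentiate this.

d) We have $e^{-\chi}g(m)S[m]=S'$, and the left side is polynomial because the factors $e^{\pm m\gamma}$ cancel. Differentiation gives $(\Theta-\epsilon\pa_x)S+\epsilon\pa_x(S)=0$.
\end{proof}

The dressing operators of \cite[Section 1.3]{CM1} have the form required in d) by construction. So $\Theta_+,\Theta_2,\Theta_3$ are the logarithms used there.

\subsection{The generators}
\begin{proposition}\label{prop:A}
Let $A=A_{i,k}$ and $B=B_{i,k}$.

a) Let $\delta$ be a derivation commuting with $\pa_2,\pa_3$. If $Y\in V$ satisfies
\[
Y_U^*=-Y_U,\qquad\delta\lambda=[Y,\lambda],\qquad\delta G=Y[1]G-GY,
\]
then $\delta A=[Y,A]$.

b) The element $A$ is horizontal, satisfies $A^*=-A$, and commutes with $\lambda$ and with every $A_{j,l}$.

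c) We have $\rho(A)=0$. The element $X=X_{i,k}:=\pi(B)-A$ is small, belongs to $V$, and satisfies $X_U^*=-X_U$.
\end{proposition}
\begin{proof}
a) For $\nu=+,2,3$, Lemma \ref{le:roots}, b) applied to $\delta-\operatorname{ad}Y_\nu$ gives $\delta L_\nu=[Y_\nu,L_\nu]$. Since $g_+=L_+\Lambda^{-1}$ and $g_a=\sigma_aG_a^{-1}$, we have $\delta g_\nu=Y_\nu g_\nu-g_\nu Y_\nu[1]$. Hence $\delta\Theta_\nu=[Y_\nu,\Theta_\nu]$. This proves the claim in three components, and the fourth follows by applying $*$.

b) Parts c) of Lemmas \ref{le:roots} and \ref{le:log}, together with $\lambda^*=\lambda$, give the commutativity, the relation $A^*=-A$, and $A[1]G=GA$. The relation $\pa_a(A)=[J_a,A]$ is a) with $\delta=\pa_a$ and $Y=J_a$; the hypotheses hold by \eqref{flat} and the horizontality of $\lambda$.

c) Write $A=\pi(P)+A'$ with $A'\in V$. Here $P=\epsilon\pa_x\L^k/k!$ if $i=0$, and $P=0$ otherwise. Then $\rho(A)=\rho(A')$ lies in $\R$, so it is fixed by $\#$. But $\rho(A)^\#=\rho(A^*)=-\rho(A)$, so $\rho(A)=0$. By Lemma \ref{le:ML}, c), both $X$ and $\pi\sB(A')-A'$ are small. They differ by an element of $M$, so they are equal. Thus $X\in V$.

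For small $v$, both $\rho(\pi(\Lambda^m)v)$ and $\rho(\Lambda^m\bullet v)$ equal the coefficient of $\Lambda^0$ in $\Lambda^m(v_+D^{-1}-v_-D^{-1})$. Also $X^*=\pi(B)^*+A$. Hence, by Lemma \ref{le:ML}, the small element $Z=X+X^*$ satisfies
\[
\rho(\pi(\Lambda^m)Z)=\rho(\Lambda^m\bullet X)+\rho(\pi(\Lambda^m)A)=\rho(\pi(\Lambda^mB))=0\qquad(m\in\ZZ).
\]
So $Z_+D^{-1}=Z_-D^{-1}$. The left side contains only negative powers of $\Lambda$ and the right side only positive ones. Therefore $Z_U=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Lax}, a)}
Let $A,B,X$ be as in Proposition \ref{prop:A}. Congruences are taken modulo $\hat\E H$.

Since $A$ is horizontal, $\pi(H_aB)=H_a\bullet X$. Since $X$ is small, the components $+,-,a,b$ of this element have orders at most $1,0,0,-1$. By Lemma \ref{le:ML}, a), we get $H_aB\equiv u_a\Lambda+u_a'$ with $u_a,u'_a\in\R$. The component $b$ gives $\sigma_bu_a+u_a'=0$. Hence
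\begin{equation}\label{HB}
H_aB\equiv u_a(\Lambda+\sigma_a),\qquad\text{and so}\qquad\pa_a(X_U)+[X_U,Q_a]=Q_a\{u_a\}.
\end{equation}
Since $A$ and $\lambda$ are horizontal and commute,
\begin{equation}\label{BL}
\pi([B,\L])=(X+A)\lambda-\L\bullet(X+A)=X\lambda-\L\bullet X .
\end{equation}
Up to terms of negative order, the component $a$ of this element is $\frac12[X_a,\pa_a^2]$, which has order $\leq0$. So $[B,\L]\equiv C$ for a difference operator $C$. Computing \eqref{BL} in $U$ by means of \eqref{decomp} and \eqref{HB}, we find
\[
C=E-\tfrac12\sum_aQ_a\{\pa_a(u_a)\},
\]
where $E$ is the expression of Lemma \ref{le:der}, a) for $X_U,u_2,u_3$. Thus $DE$ is a difference operator, and the lemma gives a derivation $\delta$ with $\delta q_a=u_a$ and
\begin{equation}\label{flow}
\delta\sL=[X_U,\sL],\qquad\delta Q_a=\pa_a(X_U)+[X_U,Q_a].
\end{equation}
By \eqref{flow} and Lemma \ref{le:der}, b), the derivation $\delta$ commutes with $\pa_2$ and $\pa_3$. In particular $\delta r_a=\pa_a(u_a)$, and applying $\delta$ to \eqref{sL} gives $\delta\L=\delta\L_0=C\equiv[B,\L]$. Also $\delta H_a=-u_a(\Lambda+\sigma_a)\equiv[B,H_a]$. So we can take $\pa_{i,k}=\delta$.

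If $\delta'$ is the difference of two such derivations, then $\delta'\L_0$ and $\delta'H_a$ are difference operators killed by $\pi_+$, hence zero. Then $\delta'$ kills $q_a$, $c_a$ and $\sL$, so $\delta'=0$. \qed

\section{Commutativity of flows}
It remains to show that two flows $\delta,\delta'$ commute. Let $A,B,X$ and $A',B',X'$ be the corresponding data.

By \eqref{HB}, formula \eqref{var} holds for $\delta$ and $X$. For $P=\Lambda$ it gives $\delta G=X[1]G-GX$. For $P=\L$ it gives $\delta\lambda=[X,\lambda]$, by \eqref{BL}. So $\delta A'=[X,A']$ by Proposition \ref{prop:A}, a), and likewise $\delta'A=[X',A]$.

Now take $P=B'$ in \eqref{var} and add $B'\bullet A=\pi(B')A$. The result is
\[
\pi(\delta B'+B'B)=\delta(\pi B')+\pi(B')\pi(B).
\]
Exchange the two flows and subtract. Since $[A,A']=0$,
\begin{align*}
\pi\big(\delta B'-\delta'B+[B',B]\big)&=\delta(X'+A')-\delta'(X+A)+[X'+A',X+A]\\
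&=\delta X'-\delta'X+[X',X].
\end{align*}
The left side lies in $M$ and the right side is small, so both vanish by Lemma \ref{le:ML}, a). Lemma \ref{le:der}, b) gives $[\delta,\delta']=0$. This completes the proof of Theorem \ref{thm:Lax}. \qed

\section{Hirota bilinear equations and Lax operators}
This section proves Theorem \ref{thm:HBE}. The rings of operators are now formed over $\K$, with $\pa_a=\pa_{t_{a,1}}$. The symbols $q_a,c_a,\alpha,\sa$ have the values given in the theorem, so that $q_a=-\pa_a(f)$. We put $q_1=2\pa_2\pa_3(F)$. Note that
\begin{equation}\label{leading}
\psi_+=e^{-f[-1]}+O(z^{-1}),\quad\psi_-=e^f+O(z^{-1}),\quad\psi_a=1-2\pa_a(F)z^{-1}+O(z^{-2}).
\end{equation}

\subsection{Wave operators}
Let $\W=\big(\K[\pa_x](\!(z^{-1})\!)\big)^4$ and $\nabla_{i,k}w=\pa_{t_{i,k}}(w)+w\zeta_{i,k}$. The ring $\hat\E$ acts on $\W$: the coefficients act by left multiplication, $\Lambda$ as in the introduction, and $\pa_a$ by $\nabla_{a,1}$. As in Lemma \ref{le:action}, the action on the component $\nu$ extends to $\hat\E_{(\nu)}$. We identify $\W$ with $\hat V$ by replacing $z$ with $\Lambda,\Lambda^{-1},\pa_2,\pa_3$. Then $\hat V$ acts by left multiplication and $\psi$ becomes $S$.

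Let $\W_0$ be the set of $w\in\W$ such that $(w,\Lambda^m\pa_2^i\pa_3^j\psi)=0$ for all $m\in\ZZ$ and $i,j\geq0$. It is an $\hat\E$-submodule, because
\[
(\Lambda w,\Lambda w')=(w,w')[1],\qquad(\pa_aw,w')+(w,\pa_aw')=\pa_a\big((w,w')\big).
\]
Differentiating \eqref{HBE} and setting $\bt'=\bt$, we obtain
\begin{equation}\label{inW}
\psi,\quad\psi\mu,\quad\nabla_{i,k}\psi\quad\in\W_0 .
\end{equation}
This is all we need from the bilinear equations.

\begin{lemma}\label{le:wave}
a) If $w\in\W_0$ has $w_+=O(1)$, $w_-=O(z)$ and $w_2,w_3=O(z^{-1})$, then $w=0$.

b) The relations \eqref{q} hold, and $P\psi=\pi(P)S$ for all $P\in\hat\E$.

c) If $v\in\hat V$ and $vS\in\W_0$, then $v=\pi\sB(v)$.

d) If $\zeta\in\hat V$ has coefficients in $\CC[\epsilon\pa_x]$, then $(S\zeta S^{-1})^*=S\zeta^*S^{-1}$ in the components $\pm$.
\end{lemma}
\begin{proof}
a) Suppose that $w\neq0$, and let $uz^j$ be the leading term of the first nonzero series among $w_-,w_+,w_2,w_3$. Pair $w$ with $\Lambda^{1-j}\psi$, $\Lambda^{j-1}\psi$, $\pa_2^{-j}\psi$ or $\pa_3^{-j}\psi$ respectively. Only this leading term contributes, and the result is $u$ times a unit. This contradicts $w\in\W_0$.

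b) We apply a) to $H_1\psi$ and $H_a\psi$. By \eqref{leading}, only three coefficients need to be checked:
\begin{itemize}
\item the coefficient of $z^0$ in $(H_1\psi)_a$ is $-2\pa_2\pa_3(F)+q_1$;
\item the coefficient of $z^1$ in $(H_a\psi)_+$ is $-(\pa_a(f)+q_a)e^{-f}$;
\item the coefficient of $z^0$ in $(H_a\psi)_a$ is $-2\sigma_a(\pa_a(f)+q_a)$.
\end{itemize}
All three vanish, so $H_i\psi=0$ for $i=1,2,3$. The leading term of $(H_1\psi)_-$ now gives $-\pa_2\pa_3(f)=q_1+q_2q_3$. By definition $-\pa_2\pa_3(f)=\pa_a(q_b)=\frac12(q_1-q_1[1])$, so \eqref{q} holds. Thus $\pi$ is defined over $\K$, and $P-\pi_\nu(P)\in\hat\E_{(\nu)}H$ kills $\psi_\nu$.

c) The element $\sB(v)\psi-vS=(\pi\sB(v)-v)S$ lies in $\W_0$. It satisfies the bounds of a) by Lemma \ref{le:ML}, c).

d) For $m<0$, the equation $(\psi,\Lambda^m\psi)=0$ says that the coefficient of $\Lambda^m$ in $S_+\Lambda^{-1}S_-^\#$ is $\frac12(1-(-1)^m)$. Hence $S_+\Lambda^{-1}S_-^\#=D^{-1}$, that is, $(S^*S)_+=D^{-1}\Lambda$. Since $S^*S$ is fixed by $*$, its component $-$ also has constant coefficients. Both components therefore commute with $\zeta^*$, which is the claim.
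\end{proof}

Taking $P=\pa_a$ and $P=\Lambda$ in b), we get
\begin{equation}\label{dress}
\pa_a(S_+)=Q_aS_+,\qquad S_a=g_aS_a[1].
\end{equation}

\subsection{The Lax operator}
Since $F$ is admissible, $q_1,q_a,c_a$ and $\alpha$ lie in $\B$. So do the coefficients of
\begin{equation}\label{ratio}
\frac{\psi_+[j]}{\psi_+}=\exp\Big(\big(e^{j\epsilon\pa_x}-1\big)\big(e^{-\epsilon\pa_x-\sum_kz^{-k}\pa_{t_{1,k}}/k}-1\big)F\Big).
\end{equation}
Write $S_+\Lambda S_+^{-1}=\sum_{j\geq0}b_j\Lambda^{1-j}$. Then $\sum_jb_jz^{-j}\psi_+[1-j]/\psi_+=1$, so $b_0=e^{f-f[-1]}$ and, by induction, all $b_j$ lie in $\B$. It follows that $\sa$ has coefficients in $\B$ and leading term $\frac1Ne^{N\alpha}\Lambda^{N-1}$. Thus the formulas of Theorem \ref{thm:HBE} define a substitution $\phi:\R\to\B$. It sends $\beta$ to $f-f[-1]$ and, by \eqref{q}, it sends $q_1\in\R$ to $2\pa_2\pa_3(F)$.

\begin{proposition}\label{prop:L}
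We have $\phi\,\pa_a=\pa_a\phi$ and $\phi(\lambda)=S\mu S^{-1}$.
\end{proposition}
\begin{proof}
Put $v=S\mu S^{-1}$. By \eqref{inW} and Lemma \ref{le:wave}, c), we have $v=\pi\sB(v)$, and in particular $\rho(v)=0$. Let us compute $\sB(v)$.

By \eqref{leading}, $v_a=\frac12\pa_a^2+c_a+O(\pa_a^{-1})$. By definition, $(v_+D^{-1})_{\geq0}=\sa+a_0$ for some function $a_0$. Since $\mu^*=\mu$, Lemma \ref{le:wave}, d) and \eqref{adj} give $v_-D^{-1}=-(v_+D^{-1})^\#$. So $\rho(v)=0$ means that $a_0=\frac14(c_2-c_3)$, and
\[
\sB(v)=(\sa+a_0-\sa^\#)D+\tfrac12\sum_a\big(\pa_a^2+c_a(1+\sigma_a\Lambda^{-1})\big)=\phi(\L).
\]
Hence $v=\pi(\phi(\L))$. The definitions of $q_a$ and $c_a$ give $\pa_a(q_a)=\phi(r_a)$, so $v_+=\phi(\sL_+)$ as in \eqref{decomp}. By \eqref{dress}, $\pa_a(v_+)=[Q_a,v_+]$. Thus all the equations \eqref{system} hold in $\B$, and Lemma \ref{le:der}, c) gives $\phi\,\pa_a=\pa_a\phi$. Consequently $\phi$ extends to a homomorphism of the rings of operators that commutes with $\pi$, $\sB$ and $*$. In particular $\phi(\lambda)=v$.
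\end{proof}

\subsection{The evolution of the Lax operators}
The uniqueness argument of Lemma \ref{le:roots}, b) is valid over $\B$ for $L_+$ and over $\K$ for $L_a$. Hence
\[
\phi(L_+)=S_+\Lambda S_+^{-1},\qquad\phi(L_a)=S_a\pa_aS_a^{-1}.
\]
Together with \eqref{dress}, this gives $S_\nu=\phi(g_\nu)S_\nu[1]$ for $\nu=+,2,3$. Lemma \ref{le:log}, d), with $\chi=-f$ for $\nu=+$, now gives $\phi(\Theta_\nu)=S_\nu\,\epsilon\pa_x\,S_\nu^{-1}$. Therefore
\[
\phi(A_{i,k})=S\zeta_{i,k}S^{-1}
\]
in the components $+,2,3$. The component $-$ follows from Lemma \ref{le:wave}, d), because $\zeta_{i,k}^*=-\zeta_{i,k}$.

Fix $(i,k)$, and write $t=t_{i,k}$ and $Y=\pa_t(S)S^{-1}$. Then $\nabla_{i,k}\psi=(Y+\phi(A_{i,k}))S$ lies in $\W_0$. The element $Y$ is small, so $\sB(Y)=0$, and Lemma \ref{le:wave}, c) gives $Y+\phi(A_{i,k})=\pi(\phi(B_{i,k}))$. In other words, $Y=\phi(X_{i,k})$. Differentiating $\phi(\sL_+)=\frac1NS_+\Lambda^NS_+^{-1}$ and $Q_a=\pa_a(S_+)S_+^{-1}$, we obtain
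\[
\pa_t\big(\phi(\sL_+)\big)=[Y_+,\phi(\sL_+)],\qquad\pa_t(Q_a)=\pa_a(Y_+)+[Y_+,Q_a].
\]
Comparison with \eqref{flow} shows that $\phi\,\pa_{i,k}$ and $\pa_t\phi$ agree on $\sL_+,q_2,q_3$. They are equal by Lemma \ref{le:der}, c). This completes the proof of Theorem \ref{thm:HBE}. \qed

\begin{remark}\label{rem:class}
It is necessary to allow poles in $\epsilon$ in $\log\tau$. If $F\in\B$, then modulo $\epsilon$ the ratios \eqref{ratio} equal $1$ and $q_a=0$. So $\phi(\sL_+)$ reduces to $p^N/N$, whereas by \eqref{symbol} it reduces to a Laurent polynomial invariant under $p\mapsto p^{-1}$. Hence no invertible element of $\B$ is a tau-function. This is why we proved Theorem \ref{thm:HBE} for all admissible $F$, a class that contains both the one specified in \cite{CM1} and the genus expansions.
\end{remark}

\end{document}
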